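\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmBone}{Theorem B1}
\newtheorem*{thmBtwo}{Theorem B2}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\T}{C_{\varphi}}
\newcommand{\Hi}{H^{\infty}(\mathbb{D})}
\newcommand{\AD}{A(\mathbb{D})}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Mean ergodic composition operators]{Mean ergodic composition operators on the disc: elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\varphi$ be a holomorphic self-map of the unit disc. Beltr\'an-Meneu, G\'omez-Collado, Jord\'a and Jornet determined, in terms of the iterates of $\varphi$, when $\T f=f\circ\varphi$ is mean ergodic or uniformly mean ergodic on $\Hi$ and on $\AD$. We give short proofs of these characterizations. Three test functions replace Lotz's theorem, Bourgain's theorems on $\Hi$, interpolating sequences, equidistribution and Julia sets. No abstract ergodic theorem is used.
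\end{abstract}

\maketitle

\noindent AMS subject classification: 47B33, 47A35, 46E15

\section{Introduction, background and notation}

\subsection{Introduction}
We give elementary proofs of the three main theorems of Beltr\'an-Meneu, G\'omez-Collado, Jord\'a and Jornet \cite{BGJJ} on the Ces\`aro means of a composition operator. The terminology is explained in the next subsection. The first theorem concerns bounded holomorphic functions, and is obtained here from Theorems \ref{rot}, \ref{intH} and \ref{bdH}.

\begin{thmA}
For every symbol $\varphi$, these conditions are equivalent:
\begin{itemize}
\item[(i)] $\T$ is mean ergodic on $\Hi$.
\item[(ii)] $\T$ is uniformly mean ergodic on $\Hi$.
\item[(iii)] Either $\varphi$ is a periodic elliptic automorphism, or its iterates tend uniformly on $\D$ to a Denjoy--Wolff point $z_0\in\D$.
\end{itemize}
\end{thmA}

The results for the disc algebra involve two conditions on a symbol $\varphi\in\AD$ with Denjoy--Wolff point $z_0$:
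\begin{itemize}
\item[$(*)$] $\frac1n\#\{1\le j\le n:\varphi^j(z)\in U\}\to1$ for each $z\in\cD$ and each neighbourhood $U$ of $z_0$.
\item[$(**)$] $\varphi^n(z)\to z_0$ for each $z\in\cD$.
\end{itemize}
Theorems \ref{rot}, \ref{bdH} and \ref{bdA} give the first of these results, and Theorem \ref{intA} gives the second.

\begin{thmBone}
For a symbol $\varphi\in\AD$ with no Denjoy--Wolff point in $\D$, these conditions are equivalent:
\begin{itemize}
\item[(i)] $\T$ is mean ergodic on $\AD$.
\item[(ii)] Either $\varphi$ is an elliptic automorphism, or $(*)$ holds.
\end{itemize}
Among such symbols, the periodic elliptic automorphisms are exactly those for which $\T$ is uniformly mean ergodic on $\AD$.
\end{thmBone}

\begin{thmBtwo}
For a symbol $\varphi\in\AD$ with Denjoy--Wolff point in $\D$, these conditions are equivalent:
\begin{itemize}
\item[(i)] $\T$ is mean ergodic on $\AD$.
\item[(ii)] $\T$ is uniformly mean ergodic on $\AD$.
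\item[(iii)] $(**)$ holds.
\end{itemize}
\end{thmBtwo}

The main difficulty is to show that mean ergodicity fails when it should. We do so by exhibiting a function whose means diverge. After moving the fixed point or Denjoy--Wolff point to $0$ or $1$, the functions are:
\begin{itemize}
\item[(a)] on $\Hi$, when $\varphi(0)=0$, a Blaschke product vanishing on long pieces of orbits;
\item[(b)] on $\AD$, when $z_0=0$, the function $(z+\varphi(z))/(z-\varphi(z))$, or just $z$ if $\varphi$ fixes a point of the circle;
\item[(c)] on $\Hi$, when $z_0=1$, the function $\exp\big(i\log\log\frac{2}{1-z}\big)$, which does not depend on $\varphi$.
\end{itemize}

\subsection{Background and notation}
We write $\D$ for the open unit disc, $\Hi$ for the bounded holomorphic functions on $\D$, and $\AD$ for those extending continuously to $\cD$. Both spaces carry the supremum norm. A \emph{symbol} is a holomorphic map $\varphi:\D\to\D$, and $\varphi^n$ is its $n$-th iterate. Put $\T f=f\circ\varphi$ and
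$$M_nf=\frac1n\sum_{j=1}^n f\circ\varphi^j ,$$
so that $\|M_n\|\le1$. The operator $\T$ is \emph{mean ergodic} if $(M_nf)_n$ converges in norm for every $f$ in the space, and \emph{uniformly mean ergodic} if $(M_n)_n$ converges in operator norm. A function $g$ is \emph{invariant} if $g\circ\varphi=g$. Since $\|\T M_nf-M_nf\|_\infty\le2\|f\|_\infty/n$, the limit of $(M_nf)_n$ is invariant whenever it exists.

In \cite{BGJJ}, mean ergodicity on $\Hi$ is first upgraded to uniform mean ergodicity by a theorem of Lotz \cite{Lotz}. This requires Bourgain's theorems that $\Hi$ is a Grothendieck space with the Dunford--Pettis property \cite{Bo1,Bo2}. Non-periodic rotations are then treated with Lin's uniform ergodic theorem \cite{Lin}, interior Denjoy--Wolff points with an interpolation lemma of Cowen and MacCluer \cite{CM}, and boundary ones with peak functions. The proof of Theorem B2 goes through Weyl's equidistribution criterion and the Julia sets of finite Blaschke products. That of Theorem B1 uses the Riesz representation theorem and Yosida's mean ergodic theorem.

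The closest later work concerns the unit ball of $\mathbb C^n$. For an attracting interior fixed point, Keshavarzi \cite{K} avoids Lotz's theorem: he uses Julia's lemma to arrange pieces of orbits into one interpolating sequence, and then applies an interpolation theorem. Lemma \ref{blaschke} uses the same kind of array of orbit pieces, an idea which comes from \cite{BGJJ,K}. The difference is that we prescribe the value zero on the array, so that the points need not be separated and the lemma covers rotations too. For symbols without interior fixed points, Keshavarzi and Hedayatian \cite{KH} again rely on \cite{Lotz} and on the Banach space properties of $\Hi$. Related results on powers, quasi-compactness and semigroups are in \cite{ACKS,JR,FRW}.

Besides the density of the polynomials in $\AD$ and the Schwarz lemma, we use three textbook results. The first is the Schwarz--Pick inequality: for a symbol $\varphi$ and $z,w\in\D$,
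$$\left|\frac{\varphi(z)-\varphi(w)}{1-\overline{\varphi(w)}\varphi(z)}\right|\le\left|\frac{z-w}{1-\overline wz}\right|.$$
The second is that a sequence $(b_k)_k$ in $\D$ with $\sum_k(1-|b_k|)<\infty$ is the exact zero sequence of a function in $\Hi$, its Blaschke product \cite[Theorem 15.21]{Ru}. The third is stated next; see \cite[Chapter 5]{Sh}. An \emph{elliptic automorphism} is an automorphism of $\D$ with a fixed point in $\D$, the identity included. It is \emph{periodic} if one of its iterates is the identity.

\begin{theorem}[Denjoy--Wolff]
If a symbol $\varphi$ is not an elliptic automorphism, its iterates tend locally uniformly on $\D$ to a constant $z_0\in\cD$, its Denjoy--Wolff point.
\end{theorem}

All the conditions in Theorems A, B1 and B2 are preserved when $\varphi$ is conjugated by an automorphism of $\D$. It is therefore enough to treat three cases: $\varphi$ is a rotation; $z_0=0$, and then $\varphi(0)=0$; and $z_0=1$. The next lemma lets us study uniform mean ergodicity on one space only.

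\begin{lemma}\label{transfer}
For a symbol $\varphi\in\AD$, the operator $\T$ is uniformly mean ergodic on $\AD$ if and only if it is so on $\Hi$.
\end{lemma}

\begin{proof}
If $f$ is in the unit ball of $\Hi$ and $0<r<1$, then $f_r(z)=f(rz)$ is in the unit ball of $\AD$, and $(M_n-M_m)f_r\to(M_n-M_m)f$ pointwise on $\D$ as $r\to1$. So $M_n-M_m$ has the same norm on both spaces, and the Cauchy criterion applies.
\end{proof}

\section{Elliptic automorphisms as symbols}

We begin with a lemma which serves both for rotations and for symbols with an interior Denjoy--Wolff point.

\begin{lemma}\label{blaschke}
Let $\varphi$ be a symbol with $\varphi(0)=0$ and $\|\varphi^n\|_\infty=1$ for all $n$. If every invariant function in $\Hi$ is constant, then $\T$ is not mean ergodic on $\Hi$.
\end{lemma}

\begin{proof}
Choose $a_n\in\D$ with $|\varphi^n(a_n)|>1-2^{-n}$. By the Schwarz lemma, $|\varphi^j(a_n)|>1-2^{-n}$ for $1\le j\le n$. Hence these points are nonzero and
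$$\sum_{n=1}^\infty\sum_{j=1}^n\big(1-|\varphi^j(a_n)|\big)\le\sum_{n=1}^\infty n2^{-n}<\infty .$$
Their Blaschke product $B$ satisfies
$$M_nB(a_n)=0,\qquad M_nB(0)=B(0)\ne0\qquad(n\in\N).$$
So $(M_nB)_n$ cannot converge uniformly to a constant. Its limit would be invariant, hence it has no uniform limit.
\end{proof}

The two convergence statements in the next theorem are routine, and we argue for them as in \cite[Theorem 2.2]{BGJJ}.

\begin{theorem}\label{rot}
Let $\varphi(z)=\lambda z$ with $|\lambda|=1$.
\begin{itemize}
\item[(i)] If $\lambda$ is a root of unity, $\T$ is uniformly mean ergodic on both spaces.
\item[(ii)] Otherwise $\T$ is mean ergodic on $\AD$, but it is neither uniformly mean ergodic on $\AD$ nor mean ergodic on $\Hi$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) If $\lambda^k=1$, grouping the terms of $M_n$ into full periods gives $\|M_n-M_k\|\le2k/n$.

(ii) For $k\ge1$, summing a geometric progression gives $\|M_n(z^k)\|_\infty\le2/(n|1-\lambda^k|)$. Thus $M_nf\to f(0)$ for polynomials and, since $\|M_n\|\le1$, for all $f\in\AD$. If $g=\sum_k c_kz^k$ is invariant, then $c_k\lambda^k=c_k$ for all $k$, so $g$ is constant. Lemmas \ref{blaschke} and \ref{transfer} now give the two negative assertions.
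\end{proof}

\section{Symbols with a Denjoy--Wolff point}

Let $\varphi$ have Denjoy--Wolff point $z_0$. For $f\in\AD$ and $z\in\D$ we have $f(\varphi^n(z))\to f(z_0)$, and hence $M_nf(z)\to f(z_0)$. Consequently, if $\varphi\in\AD$, mean ergodicity on $\AD$ is equivalent to
\begin{equation}\label{limit}
M_nf\to f(z_0)\quad\text{uniformly on $\cD$, for every } f\in\AD .
\end{equation}

\subsection{Interior Denjoy--Wolff point}
On $\Hi$ the work has already been done in Lemma \ref{blaschke}. The estimate for (iii)$\Rightarrow$(ii) below is the one in \cite[Theorem 3.3]{BGJJ}.

\begin{theorem}\label{intH}
For a symbol $\varphi$ with Denjoy--Wolff point $0$, these conditions are equivalent:
\begin{itemize}
\item[(i)] $\T$ is mean ergodic on $\Hi$.
\item[(ii)] $\T$ is uniformly mean ergodic on $\Hi$.
\item[(iii)] $\|\varphi^n\|_\infty\to0$.
\item[(iv)] $\|\varphi^N\|_\infty<1$ for some $N$.
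\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(iv): An invariant $g\in\Hi$ is constant, because $g(z)=g(\varphi^n(z))\to g(0)$. Apply Lemma \ref{blaschke}.

(iv)$\Rightarrow$(iii): The set $\varphi^N(\D)$ is relatively compact in $\D$, so the iterates tend to $0$ uniformly on it.

(iii)$\Rightarrow$(ii): The Schwarz lemma gives $\|f\circ\varphi^n-f(0)\|_\infty\le2\|f\|_\infty\|\varphi^n\|_\infty$. So the powers of $\T$ converge in operator norm, and their means do too.

(ii)$\Rightarrow$(i) is clear.
\end{proof}

On the disc algebra we test with the Cayley transform of $\varphi(z)/z$, a construction familiar from the theory of Aleksandrov--Clark measures.

\begin{theorem}\label{intA}
For a symbol $\varphi\in\AD$ with Denjoy--Wolff point $0$, these conditions are equivalent:
\begin{itemize}
\item[(i)] $\T$ is mean ergodic on $\AD$.
\item[(ii)] $\T$ is uniformly mean ergodic on $\AD$.
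\item[(iii)] $\varphi^n(z)\to0$ for each $z\in\cD$.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(iii): Taking $f(z)=z$ in \eqref{limit} shows that $0$ is the only fixed point of $\varphi$ in $\cD$. Let $\psi(z)=\varphi(z)/z\in\AD$. Since $\varphi$ is not a rotation, the Schwarz lemma gives $|\psi(0)|<1$. Thus $\psi$ omits the value $1$ on $\cD$, and
$$F=\frac{1+\psi}{1-\psi}\in\AD,\qquad \re F=\frac{1-|\psi|^2}{|1-\psi|^2},\qquad \re F(0)>0 .$$
If the orbit of a point $\zeta$ stayed in $\partial\D$, then $|\psi|=1$ along that orbit, and $\re M_nF(\zeta)=0$ for all $n$. This contradicts \eqref{limit}. So every orbit enters $\D$, and therefore tends to $0$.

(iii)$\Rightarrow$(ii): The compact sets $\{z\in\cD:|\varphi^n(z)|=1\}$ decrease and have empty intersection. One of them is therefore empty, that is, $\|\varphi^N\|_\infty<1$ for some $N$. Apply Theorem \ref{intH} and restrict to $\AD$.

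(ii)$\Rightarrow$(i) is clear.
\end{proof}

\subsection{Boundary Denjoy--Wolff point}
The function in the next theorem is a standard example of slow oscillation at a boundary point. The proof adapts a Tauberian idea from Lorentz's theory of almost convergence \cite{Lor}: averages of fixed length do not damp an oscillation whose steps tend to zero.

\begin{theorem}\label{bdH}
If a symbol $\varphi$ has Denjoy--Wolff point $1$, then $\T$ is not mean ergodic on $\Hi$. If also $\varphi\in\AD$, then $\T$ is not uniformly mean ergodic on $\AD$.
\end{theorem}

\begin{proof}
Using principal logarithms, put
$$h(z)=\log\frac2{1-z},\qquad u=\log h,\qquad f=e^{iu}.$$
On $\D$ we have $\re h>0$ and $|\im h|<\pi/2$. So $u$ is holomorphic, $|\im u|<\pi/2$, and $f\in\Hi$.

Let $w_m=\varphi^m(0)$ and $r=|w_1|<1$. The Schwarz--Pick inequality for $\varphi^m$ at the points $w_1$ and $0$ gives
$$|w_{m+1}-w_m|\le r\,|1-\overline{w_m}w_{m+1}|\le r\big(|1-w_m|+|1-w_{m+1}|\big).$$
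By the triangle inequality, $|1-w_{m+1}|/|1-w_m|$ lies between $\frac{1-r}{1+r}$ and $\frac{1+r}{1-r}$. Hence $h(w_{m+1})-h(w_m)$ is bounded. Since $w_m\to1$, we have $\re h(w_m)\to+\infty$, so $h(w_{m+1})/h(w_m)\to1$. It follows that
$$\re u(w_m)\to+\infty,\qquad \im u(w_m)\to0,\qquad u(w_{m+1})-u(w_m)\to0 .$$
Let $m_k$ be the first index $m$ with $\re u(w_m)\ge k\pi$. These three limits show that $u(w_{m_k+j})-k\pi\to0$ as $k\to\infty$, for each fixed $j\ge0$. Therefore, for each fixed $n$,
$$M_nf(w_{m_k})-(-1)^k\to0\qquad(k\to\infty).$$
An invariant function $g\in\Hi$ has $g(w_m)=g(0)$ for all $m$, so
$$\|M_nf-g\|_\infty\ge\max\{|1-g(0)|,\,|1+g(0)|\}\ge1\qquad(n\in\N).$$
Thus $(M_nf)_n$ does not converge. The last assertion follows from Lemma \ref{transfer}.
\end{proof}

It remains to characterize mean ergodicity on $\AD$. The passage between $(*)$ and pointwise convergence of the means is a shortened form of the argument in \cite[Theorem 3.7]{BGJJ}. The step from pointwise to uniform convergence is classical in the study of unique ergodicity \cite{Ox}. We prove it by cutting orbits into blocks, a device used for instance in \cite{KW}.

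\begin{theorem}\label{bdA}
Let $\varphi\in\AD$ be a symbol with Denjoy--Wolff point $1$. Then $\T$ is mean ergodic on $\AD$ if and only if $(*)$ holds.
\end{theorem}

\begin{proof}
Assume \eqref{limit} and take $f(z)=1-z$. On $\cD$ we have $|f|^2\le2\re f$. So, for $z\in\cD$ and $\delta>0$,
$$\frac1n\#\{1\le j\le n:|1-\varphi^j(z)|\ge\delta\}\le\frac2{\delta^2}\re M_nf(z)\to0,$$
which is $(*)$.

Conversely, assume $(*)$ and let $f\in\AD$. Subtracting a constant, we may suppose $f(1)=0$. For each $z\in\cD$ and each neighbourhood $U$ of $1$ in $\cD$, condition $(*)$ gives $\limsup_n|M_nf(z)|\le\sup_U|f|$. Hence $M_nf\to0$ pointwise on $\cD$. Fix $\varepsilon>0$. By compactness there is $N$ such that the relatively open sets $\{|M_kf|<\varepsilon\}$, $1\le k\le N$, cover $\cD$. We claim that
$$n|M_nf(z)|\le n\varepsilon+N\|f\|_\infty\qquad(z\in\cD,\ n\in\N).$$
This is clear for $n\le N$. For $n>N$ it follows by induction: choose $k\le N$ with $|M_kf(z)|<\varepsilon$ and write
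$$nM_nf(z)=kM_kf(z)+(n-k)M_{n-k}f(\varphi^k(z)).$$
Thus $\limsup_n\|M_nf\|_\infty\le\varepsilon$ for every $\varepsilon>0$, which proves \eqref{limit}.
\end{proof}

\end{document}
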